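\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\lcs}{LCS}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\md}{mid}

\title{Beating Factor Two for the Ulam Center in Quasi-Polynomial Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Approximation algorithms analysis}
\keywords{Ulam metric, rank aggregation, longest common subsequence, hardness of approximation}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We study how well a set of rankings can be aggregated under the Ulam metric.
Given $m$ permutations of $n$ symbols, the center problem asks for a permutation minimizing the largest distance to the inputs, and the median problem for one minimizing the total distance.
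Returning the best input gives a $2$-approximation for both.
For the median, this ratio has been improved only slightly when $m$ is unbounded.
For the center it has been beaten only in time exponential in $m$ or in the radius, and it has been open whether $2$ is the true threshold.

We show that it is not, unless NP has randomized quasi-polynomial time algorithms.
For every fixed $\eps>0$ and any number of inputs, we obtain a $(5/4+\eps)$-approximation for both problems in quasi-polynomial time.
We also show that both are NP-hard to approximate within $17/16-\eps$, improving the recent bound of $51/50-\eps$.
Both proofs involve restrictions of strings to subalphabets, an operation that Akmal and Vassilevska Williams [ICALP 2021] used to beat the trivial approximation for longest common subsequence.
\end{abstract}

\section{Introduction}

Voting, web search and the comparison of gene orders all call for summarizing many rankings by a single one.
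A natural way to compare two rankings is the \emph{Ulam distance}, the least number of symbols that must be moved to turn one into the other.
It is the edit distance of permutations, and it equals the number of symbols minus the length of a longest common subsequence (LCS).
The two standard summaries are the \emph{center}, which minimizes the maximum distance to the inputs, and the \emph{median}, which minimizes the sum of the distances.
Both are NP-hard to compute \cite{BBGH,FGHK}.
Azgor, Chakraborty, Cuong, Das and Nguyen \cite{ACCDN} recently proved that both are NP-hard to approximate within $51/50-\eps$, already for four inputs.

By the triangle inequality, the best input is a $2$-approximation for either objective.
For the median of $m$ permutations of length $n$, Chakraborty, Das and Krauthgamer \cite{CDK21} obtained a ratio of $2-\delta$ in polynomial time, for a small constant $\delta>0$, and a ratio of $3/2$ in time $n^{O(m)}$.
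Later work \cite{CDK23,JKY} gave faster algorithms and extensions to clustering, with ratios that remain close to $2$.

The center has been more resistant.
Chakraborty, Gajjar and Jha \cite{CGJ} achieved a ratio slightly below $3/2$ in time $n^{O(m^2\log m)}$, through a connection with the closest string problem with wildcards.
They also proved that the wildcard problem is NP-hard to approximate within $2-\eps$ when $m$ is unbounded.
This leaves open whether the Ulam center is equally hard.
To our knowledge, no algorithm running in subexponential time was known to beat the factor $2$ on general instances.

\paragraph*{Our results.}
Our main result goes well below $2$ for both objectives, with no restriction on the number of inputs.

\begin{theorem}\label{thm:alg-intro}
For every fixed $\eps>0$ there is a randomized algorithm that, given $m$ permutations of length $n$, runs in time $\exp\big((\log nm)^{O(\eps^{-4})}\big)$ and returns a $(5/4+\eps)$-approximate Ulam center with probability at least $2/3$.
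The same holds for the Ulam median.
\end{theorem}

Hence neither problem is NP-hard to approximate within a constant larger than $5/4$, unless NP has randomized quasi-polynomial time algorithms.
Note that the running time is not polynomial.
We do not determine whether the factor $2$ for the center can also be beaten in polynomial time.
Our second result narrows the gap from the other side.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there is a constant $m$ such that the Ulam center and the Ulam median of $m$ permutations are both NP-hard to approximate within $17/16-\eps$.
\end{theorem}

The first step of our algorithm resembles an idea of Akmal and Vassilevska Williams \cite{AV}.
To beat the trivial approximation for LCS, they restrict the inputs to a subalphabet determined by the unknown optimum, on which the problem is easier.
In \Cref{sec:restrict} we find a subalphabet, of size proportional to the distance from the optimum to its nearest input, outside of which all alignments can be fixed in advance.
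On this subalphabet we can afford additive errors.
In \Cref{sec:alg,sec:routing} we prove \Cref{thm:alg-intro} by revealing much smaller random restrictions of a fractional solution, one scale at a time.
In \Cref{sec:hard} we prove \Cref{thm:hard}, using instances whose intended solution is a concatenation of three restrictions.

Several other ingredients have precedents.
Fixing the easy part of a solution and rounding a linear program on the rest goes back to the closest string algorithm of Li, Ma and Wang \cite{LMW}.
We use the Sherali--Adams hierarchy \cite{SA}, top-down rounding on a tree \cite{GKR,LR}, correlation rounding \cite{BRS,RT}, and the energy pigeonhole argument familiar from regularity lemmas \cite{Tao}.
The principle that only boundedly many scales matter for each element of a long increasing subsequence underlies the algorithm of Saks and Seshadhri \cite{SS}.
Our treatment of repeated symbols is a form of contention resolution \cite{FV}.
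The hardness proof uses the multi-scale words of Bukh and Ma \cite{BM}.

\paragraph*{Preliminaries.}
We view permutations of $[n]=\{1,\dots,n\}$ as strings and write $U(x,y)=n-\lcs(x,y)$ for the Ulam distance, which is a metric.
We identify a subsequence of a permutation with its set of symbols.
The inputs are $x_1,\dots,x_m$, and $p_j(a)$ is the position of symbol $a$ in $x_j$.
Approximation ratios are at least $1$, and entropy and mutual information $I(\cdot\,;\cdot)$ are measured in nats.

\section{Restriction to a Small Subalphabet}\label{sec:restrict}

The \emph{restriction} of a string to a subalphabet is obtained by deleting all symbols outside the subalphabet.
Let $z^*$ be an optimal solution.
Renumber the inputs so that $x_1$ is closest to $z^*$, and rename the symbols so that $x_1=1\,2\cdots n$.
Put $r=U(z^*,x_1)$.
We assume $r\ge1$, since otherwise an input is optimal, and we fix $0<\eps\le1/2$.

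For each $j$ fix a longest common subsequence $F_j$ of $x_1$ and $x_j$.
We add sentinels $0$ and $n+1$ at the two ends of every permutation.
They belong to every common subsequence but are never counted, and we set $p_j(0)=0$ and $p_j(n+1)=n+1$.
Define
\[\lo_j(b)=\max\{p_j(a): a\in F_j,\ a\le b\},\qquad \hi_j(b)=\min\{p_j(a):a\in F_j,\ a\ge b\}.\]

We will describe $z^*$ by spelling out its restriction to a small subalphabet and copying everything else from $x_1$.

\begin{definition}[Scripts]
A \emph{state} is a triple of integers $(b,b',c)$ with $0\le b<b'\le n+1$ and $0\le c\le b'-b-1$.
A \emph{step} from this state produces a string, called its \emph{piece}, in one of four ways.
\begin{itemize}
\item A \emph{wait} keeps the state, and its piece is empty.
\item A \emph{write} keeps the state, and its piece is any one symbol of $[n]$.
\item A \emph{count} moves to the state $(b,b',c+1)$, and its piece is empty.
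\item A \emph{copy}, allowed only if $c=b'-b-1$, moves to a state $(e,e',0)$ with $e\ge b'$. Its piece is $b'\,(b'+1)\cdots e$.
\end{itemize}
A \emph{script} of length $N$ consists of an initial state $Y_0$ and $N$ consecutive steps.
For $i\ge1$ the \emph{label} $Y_i$ records the kind of step $i$, its piece $w_i$, and the state reached.
The script \emph{spells} $w_1\cdots w_N$, and it is \emph{proper} if every symbol lies in exactly one piece.
\end{definition}

Count steps make a script pay for the symbols that it does not copy.
They matter only in \Cref{lem:conc}.

\begin{definition}[Cuts and Gains]
\emph{Cuts} for input $j$ are integers $0\le S_{j,0}\le\dots\le S_{j,N}\le n$ such that
\begin{equation}\label{eq:window}
\lo_j(b)\le S_{j,i}<\hi_j(b')\quad\text{whenever $Y_i$ has state $(b,b',c)$.}
\end{equation}
We set $\gain_{j,i}=|F_j\cap w_i|$ if step $i$ is a copy, $\gain_{j,i}=1$ if step $i$ writes a symbol $a$ with $S_{j,i-1}<p_j(a)\le S_{j,i}$, and $\gain_{j,i}=0$ otherwise.
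\end{definition}

\begin{lemma}[Short Scripts]\label{lem:script}
For every $N\ge17r/\eps$ there are a proper script of length $N$ spelling $z^*$ and cuts for every input $j$ such that
\[n-\sum_{i=1}^N\gain_{j,i}\le(1+8\eps)\,U(z^*,x_j).\]
\end{lemma}

\begin{proof}
Let $K_j$ be a longest common subsequence of $z^*$ and $x_j$, and let $M=[n]\setminus K_1$, so that $|M|=r$.
Define a weight function $\omega$ on $\{0,\dots,n\}$ of total weight $2r$ as follows.
Each $a\in M$ puts one unit on $a$ itself, and one unit on the last symbol of $K_1$ that precedes $a$ in $z^*$.

Call a pair $0\le u<u'\le n+1$ \emph{dense} if $\omega(\{u,\dots,u'-1\})\ge\eps(u'-u)$.
Our subalphabet $W$ consists of the symbols that lie numerically strictly between the two members of some dense pair.
For $a\in M$ the pair $(a-1,a+1)$ is dense, so $M\sub W$.
A minimal family of dense intervals $[u,u')$ covering $W$ covers each point at most twice, so $|W|\le4r/\eps$.

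Let $O$ consist of the symbols outside $W$ and the sentinels.
Since $O\sub K_1$, it appears in increasing order in $z^*$.
A \emph{gap} is a pair $(b,b')$ of consecutive elements of $O$.
It is \emph{active} if it is the first or last gap, or if $x_1$ or $z^*$ has a symbol between $b$ and $b'$.
The script visits the active gaps in order, entering each in state $(b,b',0)$.
There it writes the symbols that $z^*$ has between $b$ and $b'$, performs $b'-b-1$ counts, and copies up to the next active gap, if there is one.
This spells $z^*$ with $|W|$ writes, $|W|$ counts and at most $2|W|+1$ copies.
The total is at most $17r/\eps$, and we pad with waits.

Now fix $j$ and let $d=U(z^*,x_j)\ge r$.
The set $C=K_1\cap K_j\cap F_j$ is a common subsequence of $z^*$, $x_1$ and $x_j$.
It omits at most $r+d+(r+d)\le4d$ symbols.
We modify $K_j$ between each two consecutive elements $u<u'$ of $C$.
If $(u,u')$ is dense, we change nothing.
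Otherwise we replace the part of $K_j$ between $u$ and $u'$ by $F_j\cap K_1\cap\{u+1,\dots,u'-1\}$.
The result $K'$ is a common subsequence of $z^*$ and $x_j$.

Consider one replacement, and let $f=|F_j\cap\{u+1,\dots,u'-1\}|$.
The old part has at most $f$ symbols from $K_1$, because $F_j$ is longest.
Each of its symbols from $M$ puts weight on $\{u,\dots,u'-1\}$ through its predecessor in $K_1$.
The new part has $f$ symbols, less some elements of $M$ that put weight on themselves.
So the loss is at most $\omega(\{u,\dots,u'-1\})<\eps(u'-u)$.
This integer is zero if $u'=u+1$, and at most $2\eps(u'-u-1)$ otherwise.
Summing gives $|K'|\ge n-d-8\eps d$.

We need two properties of $K'$.
\begin{enumerate}
\item Every symbol of $K'\cap O$ is in $F_j$.
\item If $a\in K'\cap W$ is written in the gap $(b,b')$, then $\lo_j(b)<p_j(a)<\hi_j(b')$.
\end{enumerate}
Both are clear for symbols of $F_j\cap K_1$.
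Any other $a\in K'$ lies between $u$ and $u'$ in both $z^*$ and $x_j$, for some dense pair $(u,u')$ of elements of $C$.
All symbols numerically between $u$ and $u'$ are in $W$.
Hence $a\notin O$, and the gap in which $a$ is written satisfies $b\le u<u'\le b'$.
As $u,u'\in F_j$, we get $\lo_j(b)\le p_j(u)<p_j(a)<p_j(u')\le\hi_j(b')$.

If $Y_i$ has state $(b,b',c)$, let $S_{j,i}$ be the maximum of $\lo_j(b)$ and the positions $p_j(a)$ of the symbols $a\in K'\cap W$ written in steps $1,\dots,i$.
By the second property these are cuts, and every write of a symbol of $K'$ has gain $1$.
By the first property the copies gain at least $|K'\cap O|$.
So the total gain is at least $|K'|$.
\end{proof}

The important point is that $N$ depends on $r$ and not on $n$.
An additive error of $O(\eps^2N)$ is therefore only $O(\eps r)$.

\section{Approximating the Center and the Median}\label{sec:alg}

We prove the following form of \Cref{thm:alg-intro}.
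The center is the case where the groups are the singletons, and the median is the case of the single group $[m]$.

\begin{theorem}\label{thm:alg}
Fix $0<\eps\le1/2$. Given $x_1,\dots,x_m$ and a family of at most $m$ nonempty groups $G\sub[m]$, let $\OPT$ be the minimum over permutations $z$ of
\[\max_G\frac1{|G|}\sum_{j\in G}U(z,x_j).\]
In time $\exp\big((\log nm)^{O(\eps^{-4})}\big)$ we can find, with probability at least $2/3$, a permutation of value at most $(5/4+140\eps)\OPT$.
\end{theorem}

We keep the notation of \Cref{sec:restrict} and observe that $r\le\OPT$.
Let $N=2^L$ be the power of two in $[17r/\eps,34r/\eps)$, and let $\lambda=n^{O(1)}$ be the number of possible labels.
Let $P$ be the smaller of $N$ and the least power of two that is at least $2312\,\eps^{-4}\ln(6m)$.
Set
\[H=\lceil\eps^{-4}\rceil,\qquad\gamma=\eps^4/L^2,\qquad Q=\lceil\ln(n+1)/\gamma\rceil,\qquad\kappa=L(1+QL)^H,\]
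\[D_0=P+1+\lceil P\kappa\ln\lambda/\gamma\rceil,\qquad D=D_0+(Q+1)\kappa+6.\]
For fixed $\eps$ we have $D=(\log nm)^{O(\eps^{-4})}$.

\begin{definition}[Pseudo-distributions]\label{def:pseudo}
Regard the labels $Y_i$ and the cuts $S_{j,i}$ as variables.
A \emph{pseudo-distribution of degree $D$} gives a probability distribution for every set of at most $D$ variables, with consistent marginals, subject to the following conditions.
\begin{enumerate}[(a)]
\item With probability one, $(Y_{i-1},Y_i)$ is a valid step, $S_{j,i}\le S_{j,i'}$ for $i\le i'$, and \eqref{eq:window} holds.
\item For every symbol $a$, we have $\sum_i\Pr[a\in w_i\mid E]=1$.
\item For every group $G$, we have $\frac1{|G|}\sum_{j\in G}\big(n-\sum_i\Ex[\gain_{j,i}\mid E]\big)\le(1+8\eps)\OPT$.
\end{enumerate}
Here $E$ ranges over all assignments of positive probability to at most $D-3$ variables.
\end{definition}

After multiplying (b) and (c) by $\Pr[E]$, this is a linear program of size $(nm)^{O(D)}$.
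It is feasible by \Cref{lem:script}.
Conditioning on an assignment to $t$ variables leaves a pseudo-distribution of degree $D-t$.

\paragraph*{Pins.}
Make the steps $1,\dots,N$ the leaves of a complete binary tree, and identify each node with its interval of leaves.
For an internal node $v$, let $\md(v)$ be the last leaf of its left child.
Nodes with exactly $N/P$ leaves are \emph{segments}, and nodes with more are \emph{top nodes}.
We will fix the labels $Y_0,Y_{N/P},Y_{2N/P},\dots,Y_N$ in advance by conditioning.

For $h=0,\dots,H$ we give each node $v$ a random set $\Pi_h(v)$ of indices, called \emph{pins}.
Write $A_h(v)$ for the union of the sets $\Pi_g(v')$ over $g\le h$ and over all $v'$ on the path from the root to $v$, including $v$.
Top nodes and leaves get no pins.
For any other node $v$ we set $\Pi_0(v)=\{\md(v)\}$.
For $h\ge1$ we choose $q\in\{0,\dots,Q-1\}$ and leaves $i_1,\dots,i_q\in v$ uniformly, and set
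\[\Pi_h(v)=A_{h-1}(i_1)\cup\dots\cup A_{h-1}(i_q).\]
All these choices are independent.

Induction on $h$ shows that $|A_h(v)|\le L(1+QL)^h\le\kappa$.
It also shows that every pin of $v$ that is not a pin of a proper ancestor lies in $v$ and is not its last leaf.
We write $Y_A=(Y_i)_{i\in A}$.
For a leaf $i$, each of $Y_{i-1}$ and $Y_i$ is either fixed in advance or part of $Y_{A_0(i)}$.

\begin{lemma}[Decorrelation]\label{lem:decor}
Every pseudo-distribution of degree $D$ has an assignment of positive probability to at most $D_0$ variables, including $Y_0,Y_{N/P},\dots,Y_N$, such that the following holds after conditioning on it.
For all $j\in[m]$, all $h\in[H]$ and all internal nodes $v$,
\begin{equation}\label{eq:decor}
\Ex\; I\big(S_{j,\md(v)}\,;\,Y_{A_{h-1}(i)}\bigm|Y_{A_h(v)}\big)\le\gamma,
\end{equation}
where the expectation is over the pins and an independent uniform leaf $i\in v$.
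\end{lemma}

\begin{proof}
First condition on any assignment of positive probability to $Y_0,Y_{N/P},\dots,Y_N$.
Let $\Phi$ be the entropy of $Y_{A_H(i)}$, averaged over the pins and over all $N$ leaves $i$.
Then $0\le\Phi\le\kappa\ln\lambda$.

Suppose \eqref{eq:decor} fails at a top node $v$.
Here $A_h(v)$ is empty, $A_{h-1}(i)\sub A_H(i)$, and $v$ contains more than a $1/P$ fraction of the leaves.
So conditioning on $S_{j,\md(v)}$ lowers $\Phi$ by more than $\gamma/P$ on average, and we condition on a value that does so.
After at most $P\kappa\ln\lambda/\gamma$ such steps, \eqref{eq:decor} holds at every top node.

At any other node $v$ the inequality holds automatically.
Fix all choices made for indices below $h$, and the choices for index $h$ at the proper ancestors of $v$.
Then $A_h(v)=B\cup A_{h-1}(i_1)\cup\dots\cup A_{h-1}(i_q)$ for a fixed set $B$.
Extend the sample to $i_1,\dots,i_Q$.
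By the chain rule,
\[\sum_{q=0}^{Q-1}I\big(S_{j,\md(v)}\,;\,Y_{A_{h-1}(i_{q+1})}\bigm|Y_B,Y_{A_{h-1}(i_1)},\dots,Y_{A_{h-1}(i_q)}\big)\le\ln(n+1).\]
This involves at most $(Q+1)\kappa+1$ variables, so they have a true joint distribution.
Since $q$ is uniform and $i_{q+1}$ can play the role of $i$, dividing by $Q$ and averaging gives \eqref{eq:decor}.
\end{proof}

From now on we work with this conditioned pseudo-distribution, and we put
\[d_j=n-\sum_i\Ex[\gain_{j,i}].\]

\paragraph*{The rounding.}
We first draw the pins and sample a script from the top down.
At a node $v$, we sample the new labels in $Y_{A_H(v)}$ from the pseudo-distribution, conditioned on the labels $Y_{A_H(v')}$ already chosen at its parent $v'$.
We then treat the two children independently.
Each label is sampled once, and for every node $v$ the tuple $Y_{A_H(v)}$ has the law prescribed by the pseudo-distribution.
In particular, all steps are valid.

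The script need not be proper, so we next remove duplicates.
For a symbol $a$ and a node $v$ with parent $v'$, let
\[e_a(v)=\sum_{i\in v}\Pr\big[a\in w_i\bigm|Y_{A_H(v')}\big],\]
and let $e_a(\text{root})=1$.
This is the expected number of occurrences of $a$ below $v$, given the pins and $Y_{A_H(v')}$.
By (b), the values of two siblings sum to at most $1$.
We hold a tournament for each symbol $a$ from the bottom up, in which every node passes at most one occurrence of $a$ to its parent.
If two siblings $v_1,v_2$ both pass up an occurrence, the one from $v_1$ wins with probability $e_a(v_1)/(e_a(v_1)+e_a(v_2))$, using an independent coin.
The output $z$ lists the winning occurrences in order, followed by the missing symbols in increasing order.

To bound $U(z,x_j)$, we align $x_j$ with the script by decisions that are also made from the top down.

\begin{definition}[Routers and Hits]
A \emph{router} for input $j$ gives each internal node $v$ an integer $s_v$.
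This integer may depend only on the pins, on $Y_{A_H(v)}$, and on a random number $\theta$ independent of everything else.
A symbol $a$ is routed from the root to a leaf, going left at $v$ if $p_j(a)\le s_v$ and right otherwise.
It is a \emph{hit} if it arrives at a leaf $i$ with $a\in w_i$ and, in case step $i$ is a copy, $a\in F_j$.
\end{definition}

The occurrences of the hits at their leaves form a common subsequence of $w_1\cdots w_N$ and $x_j$.
Indeed, hits at different leaves are separated correctly by $s_v$ at the lowest common ancestor $v$, and distinct hits at one leaf belong to $F_j$.

\begin{lemma}[Routing]\label{lem:routing}
For every input $j$ there is a router for which the expected number of symbols that are not hits is at most $d_j+3\eps^2N$.
\end{lemma}

We prove \Cref{lem:routing} in \Cref{sec:routing}.
The next lemma is the source of the ratio $5/4$.

\begin{lemma}[Removing Duplicates]\label{lem:dup}
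For every input $j$ we have $\Ex\,U(z,x_j)\le\frac54(d_j+3\eps^2N)$.
\end{lemma}

\begin{proof}
Use the router from \Cref{lem:routing}, and fix the pins, $\theta$, and a symbol $a$.
Let $v_0,\dots,v_L$ be the random route of $a$.
Put $\sigma_t=e_a(v_{t+1})$, and let $\tau_t$ be the value of $e_a$ at the sibling of $v_{t+1}$.
Given $v_t$ and $Y_{A_H(v_t)}$, the node $v_{t+1}$ and the numbers $\sigma_t,\tau_t$ are determined, and the two subtrees of $v_t$ are independent.

For an occurrence of $a$ at $v_L$ to be eliminated at $v_t$, both subtrees must contain an occurrence, and the coin must favor the sibling.
The conditional probability of this is zero if $\sigma_t\tau_t=0$, and otherwise at most
\[\sigma_t\tau_t\cdot\frac{\tau_t}{\sigma_t+\tau_t}\le\frac{\tau_t(\sigma_t+\tau_t)}4\le\frac{\tau_t}4.\]
By the tower property, $\Ex[\sigma_t+\tau_t]=\Ex\,e_a(v_t)$.
Moreover $e_a(v_L)$ is the indicator of $a\in w_{v_L}$.
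Telescoping gives
\[\sum_{t=0}^{L-1}\Ex\,\tau_t=1-\Pr[a\in w_{v_L}]\le\Pr[a\text{ is not a hit}].\]
So the probability that $a$ fails to be a hit that wins its tournament is at most $\frac54\Pr[a\text{ is not a hit}]$.
The winning hits form a common subsequence of $z$ and $x_j$, and the lemma follows by summing over $a$.
\end{proof}

For the center we need this bound for all inputs at once.

\begin{lemma}[Concentration]\label{lem:conc}
With probability at least $2/3$, every input $j$ satisfies $U(z,x_j)\le\Ex\,U(z,x_j)+2\eps r$.
\end{lemma}

\begin{proof}
If $P=N$, all labels are fixed and the script is proper by (b), so $z$ is not random.
Assume $P<N$.
Let $Z_t$ consist of the pins, labels and coins inside the $t$-th segment.
Since top nodes have no pins, $Z_1,\dots,Z_P$ and the coins at the top nodes are independent, and the biases of those coins are fixed.

Change one $Z_t$ and keep everything else.
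The states $(b,b',c)$ and $(e,e',c')$ at the two ends of the segment do not change.
If $b'=e'$, the segment has no copy step.
Otherwise its copies list the symbols $b',\dots,e$ in increasing order, except for the symbols skipped at intermediate states, each of which costs a count step.
Thus, in the two outcomes together, at most $2N/P$ symbols are written or skipped in this segment.
The restriction of $z$ to all other symbols is the same in both outcomes.
Hence $U(z,x_j)$ changes by at most $2N/P$.

Recall that $\eps r>\eps^2N/34$.
By McDiarmid's inequality, $\Ex[U(z,x_j)\mid Z_1,\dots,Z_P]$ exceeds its mean by more than $\eps r$ with probability at most
\[\exp\big(-(\eps r)^2P/(2N^2)\big)\le\exp(-\eps^4P/2312)\le1/(6m).\]

Now fix $Z_1,\dots,Z_P$.
The copied pieces are disjoint, so at most $N$ symbols occur more than once.
The remaining coins of each such symbol affect $U(z,x_j)$ by at most $1$.
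A further excess of $\eps r$ therefore has probability at most $\exp(-2(\eps r)^2/N)\le\exp(-\eps^4P/578)\le1/(6m)$.
A union bound over the inputs completes the proof.
\end{proof}

\begin{proof}[Proof of \Cref{thm:alg}]
The algorithm tries every input in the role of $x_1$, every $r\in[n]$, and each of the polynomially many possible values of $\OPT$.
For each choice it solves the linear program of \Cref{def:pseudo}, if feasible.
It then tries every assignment of positive probability to at most $D_0$ variables that include $Y_0,Y_{N/P},\dots,Y_N$, conditions on it, and rounds.
It returns the best of the resulting permutations and the inputs.
The running time is $(nm)^{O(D)}$.

Consider the correct guesses and the assignment from \Cref{lem:decor}.
By \Cref{lem:dup,lem:conc} and $N<34r/\eps$, with probability at least $2/3$ every input satisfies
\[U(z,x_j)\le\tfrac54d_j+\tfrac{15}4\eps^2N+2\eps r\le\tfrac54d_j+130\eps r.\]
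By (c), the average of $d_j$ over any group is at most $(1+8\eps)\OPT$.
Since $r\le\OPT$, the value of $z$ is at most $(5/4+140\eps)\OPT$.
\end{proof}

\section{Proof of \Cref{lem:routing}}\label{sec:routing}

Fix the input $j$ and omit it from $p_j$, $S_{j,i}$ and $\gain_{j,i}$.
The difficulty is that a cut high in the tree may be correlated with labels far below it, which the router cannot see.
Pins of index $h$ remove the correlation with pins of index $h-1$, but they may create new correlations of their own.
We show that for some $h$ the new ones do not matter.
This uses the fact that $x_j$ is a permutation.
A written symbol has only one position in $x_j$, so the cuts can place it only too early, too late, or correctly.

Let $i$ be a uniform leaf, independent of the pins.
Given the pins and $i$, the labels $Y_{A_H(i)}$, the cuts $S_{i-1},S_i$ and any one further cut have a true joint distribution.
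In it the labels have the same law as in the rounding.
All conditional probabilities below refer to the pseudo-distribution, with the pins and $i$ held fixed.
Unconditional expectations also average over the pins and $i$.

\paragraph*{Choosing the index.}
Let $\alpha$ indicate that step $i$ writes a symbol $a$ with $p(a)\le S_{i-1}$.
Let $\beta$ indicate that it writes a symbol $a$ with $p(a)>S_i$.
On a write step, $\gain_i=1-\alpha-\beta$.
The sequences
\[\alpha_h=\Ex[\alpha\mid Y_{A_h(i)}],\qquad\beta_h=\Ex[\beta\mid Y_{A_h(i)}]\qquad(h=0,\dots,H)\]
are martingales in $[0,1]$.
For each of them, the expected squared increments sum to at most $1/4$.
We may therefore fix $h\in[H]$, depending only on $j$, such that
\begin{equation}\label{eq:energy}
\Ex(\alpha_h-\alpha_{h-1})^2+\Ex(\beta_h-\beta_{h-1})^2\le\frac1{2H}.
\end{equation}

\paragraph*{The router.}
For an internal node $v$ and an integer $y$, let
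\[f_v(y)=\Pr[S_{\md(v)}\ge y\mid Y_{A_h(v)}].\]
Take $\theta$ uniform in $(0,1]$, the same at all nodes, and let $s_v$ be the largest $y$ with $f_v(y)\ge\theta$.
Then $s_v\ge y$ exactly when $\theta\le f_v(y)$.
Also $s_v$ lies in the support of $S_{\md(v)}$ given $Y_{A_h(v)}$.
Since $Y_{\md(v)}$ is known at $v$, it follows that $s_v$ satisfies \eqref{eq:window} for this label.

\paragraph*{Case 1: step $i$ is a copy.}
We claim that every $a\in F_j\cap w_i$ is a hit.
Let $v$ be a proper ancestor of $i$, and let $Y_{\md(v)}$ have state $(b,b',c)$.
The first two coordinates of the state never decrease along a script.
If $i$ is in the left child of $v$, then $b\ge a$, so $s_v\ge\lo_j(b)\ge p(a)$.
If $i$ is in the right child, then $b'\le a$, so $s_v<\hi_j(b')\le p(a)$.
Thus $a$ is routed to $i$, and the number of hits at $i$ equals $\gain_i$.

\paragraph*{Case 2: step $i$ writes a symbol $a$.}
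Let $\mathcal L$ and $\mathcal R$ be the sets of ancestors that have $i$ in their left and right child, respectively.
The symbol $a$ fails to reach $i$ only if $\theta\le f_v(p(a))$ for some $v\in\mathcal R$, or $\theta>f_v(p(a))$ for some $v\in\mathcal L$.
Over the choice of $\theta$, this has probability at most
\begin{equation}\label{eq:miss}
\max_{v\in\mathcal R}f_v(p(a))+\max_{v\in\mathcal L}\big(1-f_v(p(a))\big),
\end{equation}
where an empty maximum is zero.

For a proper ancestor $v$ of $i$, put $B_v=A_h(v)\cup A_{h-1}(i)$ and
\[\alpha^v=\Ex[\alpha\mid Y_{B_v}],\qquad\beta^v=\Ex[\beta\mid Y_{B_v}].\]
Let $\delta_v$ be the total variation distance between the laws of $S_{\md(v)}$ given $Y_{A_h(v)}$ and given $Y_{B_v}$.
These quantities are defined, and nonnegative, whatever the kind of step $i$.

The labels $Y_{B_v}$ determine $Y_i$, and hence $a$.
If $v\in\mathcal R$, then $S_{\md(v)}\le S_{i-1}$, so the event $S_{\md(v)}\ge p(a)$ implies $\alpha=1$.
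This gives $f_v(p(a))\le\alpha^v+\delta_v$.
If $v\in\mathcal L$, then $S_{\md(v)}\ge S_i$, and in the same way $1-f_v(p(a))\le\beta^v+\delta_v$.
So \eqref{eq:miss} is at most $\max_v\alpha^v+\max_v\beta^v+\sum_v\delta_v$.

\paragraph*{Combining the cases.}
Waits and counts have no gain and no hits.
Therefore
\begin{equation}\label{eq:combine}
\Ex[\gain_i]-\Ex[\text{number of hits at }i]\le\Ex\big[\max_v\alpha^v-\alpha\big]+\Ex\big[\max_v\beta^v-\beta\big]+\Ex\sum_v\delta_v.
\end{equation}
As $v$ descends toward $i$, the sets $B_v$ increase, and they lie between $A_{h-1}(i)$ and $A_h(i)$.
So $\alpha^v-\alpha_{h-1}$ is a martingale that ends at $\alpha_h-\alpha_{h-1}$.
Since $\Ex\,\alpha_{h-1}=\Ex\,\alpha$, Doob's $L^2$ maximal inequality gives
\[\Ex\big[\max_v\alpha^v-\alpha\big]\le2\sqrt{\Ex(\alpha_h-\alpha_{h-1})^2},\]
and likewise for $\beta$.
By \eqref{eq:energy}, these two terms sum to at most $2/\sqrt H\le2\eps^2$.

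Given the ancestor $v$ of $i$ at a fixed depth, the leaf $i$ is uniform in $v$.
Pinsker's inequality, Jensen's inequality and \eqref{eq:decor} then give $\Ex\,\delta_v\le\sqrt{\gamma/2}$.
The last term of \eqref{eq:combine} is thus at most $L\sqrt{\gamma/2}\le\eps^2$.

Multiplying \eqref{eq:combine} by $N$ shows that the expected number of hits is at least $n-d_j-3\eps^2N$.
This proves \Cref{lem:routing}.\qed

\section{Hardness of Approximation}\label{sec:hard}

We reduce from the following theorem of H\aa stad \cite{Hastad}.
For every $\eta>0$, given equations $\xi_u\xi_{u'}\xi_{u''}=b$ over $\{\pm1\}$, each on three distinct variables, it is NP-hard to distinguish the \emph{yes} case, where some assignment satisfies a $1-\eta$ fraction of them, from the \emph{no} case, where none satisfies more than a $1/2+\eta$ fraction.

Replace each equation by the four clauses ``$\xi_u=s$ or $\xi_{u'}=s'$ or $\xi_{u''}=s''$'' with $ss's''=b$.
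An assignment satisfying the equation satisfies all four.
List each clause in all six orders of its literals, and let $\mathcal C$ be the resulting multiset of ordered clauses.
The first lemma lets us use a different assignment for each of the three places in a clause.

\begin{lemma}[Three Assignments]\label{lem:three}
Let $f_1,f_2,f_3$ map the variables to $[-1,1]$.
Pick a uniform clause from $\mathcal C$. For each $g\in[3]$ independently, if its $g$-th literal is $\xi_u=s$, declare this literal true with probability $(1+sf_g(u))/2$.
In the no case, the clause is satisfied with probability at most $7/8+2\eta$.
\end{lemma}

\begin{proof}
Averaging over the four clauses of each equation shows that the probability is $7/8+\Psi(f_1,f_2,f_3)/8$.
Here $\Psi$ is the average of $bf_1(u)f_2(u')f_3(u'')$ over the equations and the six orders, which is a symmetric trilinear form.
The polynomial $\Psi(f,f,f)$ is multilinear and odd, and it is at most $2\eta$ when $f$ takes values in $\{\pm1\}$.
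So $|\Psi(f,f,f)|\le2\eta$ whenever $f$ takes values in $[-1,1]$.
With uniform signs $\sigma_g$ and $f=\sigma_1f_1+\sigma_2f_2+\sigma_3f_3$, we get
\[\Psi(f_1,f_2,f_3)=\tfrac16\,\Ex[\sigma_1\sigma_2\sigma_3\Psi(f,f,f)]\le\tfrac{27}6\cdot2\eta=9\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:hard}]
Let $k=\lceil1/\eta\rceil$ and $R=\lceil k^2/\eta\rceil$.
A \emph{time} is an element of $[R^k]^2$.
Order the times lexicographically in three ways: $\prec_1$ uses the usual order in both coordinates, $\prec_2$ reverses the second coordinate, and $\prec_3$ reverses the first.
Any two of these orders have LCS at most $R^k$.
The symbols are the pairs $(c,t)$ of a clause $c\in\mathcal C$ and a time $t$, so $n=|\mathcal C|R^{2k}$.

We build $m=3k$ permutations $x_{g,i}$, for $g\in[3]$ and $i\in[k]$.
The permutation $x_{g,i}$ has one block for each variable $u$, in a fixed order of the variables.
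This block holds the symbols $(c,t)$ for which the $g$-th literal of $c$ is on $u$.
Call such a symbol positive or negative according to the sign of that literal.
To order the block, cut the times, in the order $\prec_g$, into chunks of $R^i$.
Go through the chunks in order, and for each list first its positive and then its negative symbols.
Both lists are sorted by $\prec_g$, with ties broken by a fixed order on $\mathcal C$.

\textbf{The yes case.}
Fix a good assignment, and in each satisfied clause select the true literal whose variable comes first in the fixed order.
Let $\Sigma_g$ consist of the symbols $(c,t)$ for which the selected literal of $c$ is in place $g$.
All six orders of each clause are present, so $|\Sigma_g|\ge(1-\eta)n/3$.
Within a block of $x_{g,i}$, all symbols of $\Sigma_g$ have the same sign.
Hence $x_{g,1},\dots,x_{g,k}$ have the same restriction to $\Sigma_g$.
Concatenate these three restrictions and append the unused symbols.
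The result is within distance $(2+\eta)n/3$ of every input.

\textbf{The no case.}
Let $z$ be any permutation, and fix a longest common subsequence of $z$ with each input.
An input \emph{keeps} the symbols of this subsequence.
The symbols kept by two inputs form a common subsequence of those two inputs.

Restricted to the symbols of one clause, $x_{g,i}$ follows $\prec_g$.
So two inputs with different $g$ both keep at most $|\mathcal C|R^k\le n/R$ symbols.
In total, at most $3k^2n/R\le3\eta n$ symbols are kept by inputs with two different values of $g$.

Next fix $g$, a variable $u$, and indices $i'<i$.
Call a time $t$ \emph{mixed} if block $u$ has a positive symbol and a negative symbol of time $t$ that are each kept by both $x_{g,i}$ and $x_{g,i'}$.
Suppose two mixed times $t\prec_gt'$ lie in the same chunk of size $R^i$ but in different chunks of size $R^{i'}$.
Then the negative symbol of time $t$ and the positive symbol of time $t'$ appear in opposite orders in the two inputs, which is impossible.
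So at most a $1/R$ fraction of the times are mixed.
Call $t$ \emph{good} for $(g,u)$ if it is not mixed for any pair $i'<i$.
All but a $k^2/R\le\eta$ fraction of the times are good.

Let $q^+_{g,t}(u)$ be the largest fraction of $x_{g,1},\dots,x_{g,k}$ that keep a single positive symbol of time $t$ in block $u$, or zero if there is no such symbol.
Define $q^-_{g,t}(u)$ likewise for negative symbols.
If $t$ is good, at most one input keeps both maximizing symbols, so $q^-_{g,t}(u)\le1-q^+_{g,t}(u)+1/k$.
For each $t$, apply \Cref{lem:three} with $f_g=2q^+_{g,t}-1$, and let $\pi(c,t)$ be the probability that clause $c$ is satisfied.

Consider a symbol $(c,t)$ that is kept for at most one value of $g$, and whose time is good for all three literals of $c$.
At most $6\eta n$ symbols fail these conditions.
The probability $\pi(c,t)$ is at least the probability that any one literal of $c$ is true.
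So the fraction of all $3k$ inputs that keep $(c,t)$ is at most $(\pi(c,t)+1/k)/3$.
By \Cref{lem:three}, the average of $\lcs(z,x_{g,i})$ over the inputs is at most
\[\tfrac13\big(\tfrac78+3\eta\big)n+6\eta n=\big(\tfrac7{24}+7\eta\big)n.\]

Thus in the no case every permutation has average distance at least $(17/24-7\eta)n$ to the inputs.
In the yes case some permutation has maximum distance at most $(2+\eta)n/3$.
The ratio of these bounds tends to $17/16$ as $\eta\to0$, which proves the theorem for both objectives.
\end{proof}

\section{Open Problems}

The main question left by \Cref{thm:alg-intro} is whether its running time can be made polynomial.
For the center, this is open even with any constant below $2$ in place of $5/4$.
Our rounding conditions on labels at every level of the tree, so a polynomial-time version would need a much more economical choice of pins.

It also remains to locate the threshold between $17/16$ and $5/4$.
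Up to the $\eps$ terms, our algorithm loses only in \Cref{lem:dup}, where the worst case is a symbol that two independently rounded subtrees each claim with probability $1/2$.
A rounding that anticorrelates such claims might give a better ratio.

\end{document}
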